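\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gal}{\mathrm{Gal}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\renewcommand{\labelenumi}{(\alph{enumi})}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
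\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title{$\Lambda$-schemes and a single lift of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borger showed that commuting lifts of Frobenius at all primes force the cohomology of a scheme of finite type over $\bZ$ to be abelian Artin--Tate. We show that a lift at one prime already forces it to be of Tate type. The mixed Hodge structures split into Tate structures, the Euler characteristic is Artin--Tate, and in the smooth proper case so is each cohomology group. For normal proper schemes any prime will do, however bad the reduction. For arbitrary separated schemes any prime outside a finite set will do. We also find the exact density of primes needed to make the Galois action abelian, and we determine which modules occur as the cohomology of proper $\Lambda$-schemes with finite coefficients.
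\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Frobenius lift} on a scheme over $\bZ_{(p)}$ or $\bZ_p$ is an endomorphism over that ring whose reduction modulo $p$ is the $p$-th power map. A flat $\bZ$-scheme with commuting endomorphisms $\psi_p$ that lift Frobenius at every prime $p$ is a \emph{$\Lambda$-scheme}. Borger~\cite{Borger} proposed $\Lambda$-schemes as the schemes over the field with one element, and his main theorem says that those of finite type carry only the simplest motives. If $X$ is a $\Lambda$-scheme which is smooth and proper over $\bZ[1/M]$, then $G_\bQ=\Gal(\bar\bQ/\bQ)$ acts on its cohomology through an abelian quotient, the action becomes a sum of powers of the cyclotomic character over a cyclotomic field, and the Hodge numbers $h^{i,j}$ with $i\neq j$ vanish (\cite{Borger}, 0.1).

His proof begins with Chebotarev's theorem, and so it needs lifts at many primes. The purpose of this paper is to find out how many are really necessary. For the Tate property the answer is one, and the scheme need not be smooth, or proper.

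We write $\Phi_p$ for a geometric Frobenius element at $p$. An \emph{Artin representation} is one with finite image. In~\ref{def:good} we define when a prime is \emph{good} for $X$. This depends only on $X$, and all but finitely many primes are good.

\begin{theorem}\label{thm:A}
Let $X$ be a separated scheme of finite type over $\bZ$, and suppose that $X_{\bZ_{(p)}}$ has a Frobenius lift $\psi$ for one prime $p$. Assume either that $X_{\bZ_{(p)}}$ is normal, flat and proper, or that $p$ is good for $X$. Then each $H^n(X^\an,\bQ)$ is a direct sum of mixed Hodge substructures $H^n_i$ with the following properties.
\begin{enumerate}
\item $H^n_i$ is a direct sum of copies of $\bQ(-i)$, and the eigenvalues of $\psi^*$ on it are $p^i$ times roots of unity.
\item For every prime $\ell$, the space $H^n_i\otimes\bQ_\ell$ is stable under $G_\bQ$. Its twist $A^n_{i,\ell}=H^n_i\otimes\bQ_\ell(i)$ is unramified at $p$, and $\Phi_p$ acts on it as $p^{-i}\psi^*$, which commutes with $G_\bQ$.
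\item The sum $\sum_n(-1)^nA^n_{i,\ell}$ is a virtual Artin representation. Its character $\chi_i$ takes values in $\bZ$ and is independent of $\ell$.
\item If $X^\an$ is a compact rational homology manifold, then $H^n_i=0$ for $n\neq 2i$, and $A^{2i}_{i,\ell}$ is an Artin representation.
\end{enumerate}
\end{theorem}

In Borger's setting, then, a lift at any one prime $p\nmid M$ gives the vanishing of the Hodge numbers. It also gives a number field, unramified outside $M$ and independent of $\ell$, over which the cohomology is a sum of powers of the cyclotomic character. This field need not be abelian. The centrality of $\Phi_p$ is the only constraint on it~(\ref{ex:fields}). Borger's point-counting formula (\cite{Borger}, 0.3) takes the following form.

\begin{corollary}\label{cor:count}
In theorem~\ref{thm:A}, suppose that $X_\bQ$ is proper. Then for all but finitely many primes $r$ and all $q=r^k$ with $k\geq1$, we have $\#X(\bF_q)=\sum_i\chi_i(\Phi_r^k)\,q^i$.
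\end{corollary}

Theorem~\ref{thm:A} fails if both of its hypotheses are dropped, even for curves (\ref{ex:plane},~\ref{ex:neron}). For proper schemes we can say exactly what survives. The \emph{stable part} of a cohomology group is the largest summand on which $\psi^*$ is invertible. The next theorem makes no assumption on the singularities of either fiber.

\begin{theorem}\label{thm:B}
Let $X$ be a proper flat scheme over $\bZ_p$ with a Frobenius lift $\psi$.
\begin{enumerate}
\item Let $R$ be $\bZ/s\bZ$ for any $s\geq1$, or $\bQ_\ell$ for $\ell\neq p$. Then the stable part of $H^n(X_{\bar\bQ_p},R)$ is isomorphic to $H^n(X_{\bar\bF_p},R)$. It is unramified, and $\Phi_p$ acts on it as $\psi^*$.
\item The stable part of $H^n(X_{\bar\bQ_p},\bQ_p)$ is a direct sum $\bigoplus_iU_i(-i)$, where $U_i$ is unramified and $\Phi_p$ acts on $U_i$ as $p^{-i}\psi^*$.
\item If $X$ and $\psi$ are defined over $\bZ_{(p)}$, the conclusions of theorem~\ref{thm:A} hold for the stable part of the cohomology.
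\end{enumerate}
\end{theorem}

To make the Galois action abelian, one prime is not enough. But the lifts need not commute, and they are needed only at slightly more than a quarter of the primes.

\begin{theorem}\label{thm:C}
Let $X$ be a separated scheme of finite type over $\bZ$. Let $\delta$ be the upper density of the set of primes $p$ such that $X_{\bZ_{(p)}}$ has a Frobenius lift, and define $\delta'$ in the same way using $X_{\bZ_p}$.
\begin{enumerate}
\item If $\delta>0$ or $\delta'>1/2$, then every $H^n(X_{\bar\bQ},\bQ_\ell)$ is a direct sum of Tate twists of Artin representations.
\item If $\delta>1/4$, then these Artin representations are abelian.
\end{enumerate}
The constants $1/2$ and $1/4$ are optimal.
\end{theorem}

Finally we return to $\Lambda$-schemes. Borger proves that the Galois action is abelian with finite coefficients too, and he asks which torsion classes can be realized (\cite{Borger}, 6.1 and 6.3). At the level of finite modules there is a complete answer. Let $\kappa\colon G_\bQ\to\hat\bZ^\times$ denote the cyclotomic character.

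\begin{theorem}\label{thm:D}
Let $X$ be a proper flat $\Lambda$-scheme over $\bZ$. Then $H^n(X_{\bar\bQ},\bZ/s\bZ)$ has a unique continuous action of the multiplicative monoid $\hat\bZ$ under which each integer $m\geq1$ acts as $\psi_m^*$ and each unit $\kappa(g)$ acts as $g^{-1}$. Conversely, every finite $\bZ/s\bZ$-module with a continuous linear action of this monoid is $H^1(X_{\bar\bQ},\bZ/s\bZ)$ for some such $X$.
\end{theorem}

One question is left open. For singular or non-proper $X$ with a lift at only one prime, we do not prove that each $A^n_{i,\ell}$ separately has finite image. We prove this only for the alternating sum, apart from the cases in theorems~\ref{thm:A}(d) and~\ref{thm:C}(a). The missing statement would follow from the Hodge conjecture~(\ref{rem:gap}).

Here is the idea of the proof of theorem~\ref{thm:A}. Suppose we know that $\psi^*$ is the crystalline Frobenius. It preserves the Hodge filtration, and so its eigenvalues on $H^{i,j}$ have $p$-adic valuation $i$. It is also defined over $\bQ$, and so it has the same eigenvalues on $H^{i,j}$ and on $H^{j,i}$. Therefore $i=j$. Most of the work goes into showing that, in the absence of good reduction, the cohomology is crystalline at all and $\psi^*$ is its Frobenius.

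Section~\ref{sec:stable} contains preliminaries and section~\ref{sec:examples} examples. Sections~\ref{sec:special} and~\ref{sec:padic} treat proper schemes at an arbitrary prime, and section~\ref{sec:good} treats arbitrary schemes at a good prime. Theorems~\ref{thm:A}, \ref{thm:C} and~\ref{thm:D} are proved in sections~\ref{sec:one}, \ref{sec:many} and~\ref{sec:finite}.

\section*{Other work}

The zero-dimensional case of theorem~\ref{thm:D} is the theorem of Borger and de Smit~\cite{BdS}, and we follow their passage from local to global. Borger also announces in~\cite{Borger} a classification of $\Lambda$-schemes in terms of toric varieties. Nothing here depends on such a classification.

For smooth proper varieties, it is classical that a Frobenius lift implies ordinarity; see Mehta--Srinivas~\cite{MS}. Achinger, Witaszek and Zdanowicz~\cite{AWZ} give a conjectural geometric description of the smooth projective ones. Theorem~\ref{thm:B}(b) extends to all proper schemes the familiar splitting of the Tate module of a Serre--Tate canonical lift.

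The tower used in section~\ref{sec:special} is due to Scholze (\cite{Sch12}, 8.5) for toric varieties, and Xie~\cite{Xie} used it for general Frobenius lifts on projective space. The argument in section~\ref{sec:padic} is a form of Dwork's contraction trick, carried out in the derived de Rham theory of Beilinson~\cite{Bei} and Bhatt~\cite{Bh1,Bh2}. Our use of weak admissibility is close to that of Coleman--Edixhoven~\cite{CE}. The step from Hodge type $(i,i)$ to roots of unity in~\ref{pf:c} follows an idea found in Kisin--Wortmann~\cite{KW}.

\tableofcontents

\section{Stable cohomology}\label{sec:stable}

\subsection{}\emph{Conventions.}
We take $\bar\bQ\subset\bC$ and identify $H^n(X^\an,\bQ)\otimes\bQ_\ell$ with $H^n(X_{\bar\bQ},\bQ_\ell)$. Cohomology is without supports. Section 6 of~\cite{Borger} uses compact supports, which gives the same groups for proper schemes and the dual groups for smooth ones. The $p$-adic valuation has $v(p)=1$. On $D_\cris(\bQ_p(-1))$, the Frobenius $\varphi$ is $p$ and the filtration jumps in degree $1$.

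Let $u$ be an endomorphism of a finite-dimensional vector space or finite abelian group $V$. Then $V$ is uniquely the sum of a part $V^\stab$ on which $u$ is invertible and a part on which $u$ is nilpotent. The projection onto $V^\stab$ is a polynomial in $u$, and $V\mapsto V^\stab$ is exact.

\begin{proposition}\label{pro:normal}
Let $X$ be normal, flat and proper over $\bZ_{(p)}$, with a Frobenius lift $\psi$. Then $\psi^*$ is invertible on $H^n(X^\an,\bQ)$.
\end{proposition}

\begin{proof}
Every nonempty closed subset of $X$ meets the special fiber, on whose underlying space $\psi$ is the identity. Applying this to the locus over which $\psi$ has positive-dimensional fibers, we see that $\psi$ is finite. Applying it to the connected components, we see that $\psi$ preserves each one. They are irreducible, so $\psi$ maps each onto itself. For a finite map of normal analytic spaces under which every component dominates a component, and which is surjective, the trace weighted by local degrees splits $\bQ\to\psi_*\bQ$. Hence $\psi^*$ is injective.
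\end{proof}

\begin{lemma}\label{lem:slopes}
Let $V$ be a crystalline representation of $G_{\bQ_p}$, and let $u$ be an endomorphism of $V$ that induces $\varphi$ on $D_\cris(V)$. Then the eigenvalues of $u$ on $\gr^iD_\dR(V)$ have valuation $i$. Further, $V=\bigoplus_iU_i(-i)$, where $U_i$ is unramified and $\Phi_p$ acts on $U_i$ as $p^{-i}u$.
\end{lemma}

\begin{proof}
Decomposing $V$ under $u$, we may assume that all its eigenvalues have the same valuation $\lambda$. Let $i$ be the largest jump in the filtration of $D=D_\cris(V)$. Since $\varphi=u$ preserves the filtration, $\Fil^iD$ is a $\varphi$-submodule, and weak admissibility gives $i\leq\lambda$. It also says that the mean of the jumps is $\lambda$. So $i=\lambda$ is the only jump.

Thus $U=V(i)$ is crystalline with all Hodge--Tate weights zero, and hence is unramified. On $D_\cris(U)=(U\otimes W(\bar\bF_p))^{G_{\bQ_p}}$, the operator $\varphi$ is induced by $\Phi_p$. It is also induced by $p^{-i}u$, and $D_\cris$ is faithful.
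\end{proof}

\begin{lemma}\label{lem:unip}
Let $K$ be a number field. A unipotent $\ell$-adic representation of $G_K$ which is Hodge--Tate at the places above $\ell$ is trivial.
\end{lemma}

\begin{proof}
The Hodge--Tate weights are zero, so the inertia groups above $\ell$ have finite image by Sen's theorem~\cite{Sen}. A unipotent group has no torsion, so they act trivially. If the image of $G_K$ were nontrivial, it would have a quotient $\bZ_\ell$. A $\bZ_\ell$-extension is unramified away from $\ell$, so this one would be unramified everywhere. That contradicts the finiteness of the class group.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{}\label{ex:fields}\emph{Number fields.}
Let $K/\bQ$ be a finite Galois extension in which $p$ is unramified and has central Frobenius element. Then the arithmetic Frobenius is a Frobenius lift on $\Spec\sO_K$. With the power map, it gives one on $\bP^i_{\sO_K}$, whose $H^{2i}$ is the regular representation of $\Gal(K/\bQ)$ twisted by $\bQ_\ell(-i)$. So theorem~\ref{thm:A}(b) is the only restriction on the irreducible Artin representations that occur.

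If $\Gal(K/\bQ)$ is dihedral of order $8$, such primes have density $1/4$, and the action is not abelian. So the constant $1/4$ in theorem~\ref{thm:C} is optimal.

\subsection{}\label{ex:cm}\emph{Complex multiplication.}
Let $E$ be the elliptic curve $y^2=x^3-x$ over $\bZ[1/2]$. If $p\equiv1\bmod4$, then $\bZ[\sqrt{-1}]$ acts on $E_{\bZ_p}$ and is the full endomorphism ring of $E_{\bF_p}$. So $E_{\bZ_p}$ has a Frobenius lift. But $H^1$ has weight $1$. Thus the constant $1/2$ is optimal, and $\bZ_{(p)}$ cannot be replaced with $\bZ_p$ in theorem~\ref{thm:A}.

\subsection{}\label{ex:plane}\emph{A non-normal curve.}
Let $p\geq5$, let $f=z^p+pz(x^{p-1}+y^{p-1})$, and let $X\subset\bP^2_{\bZ_{(p)}}$ be the flat curve $f=0$. The Frobenius lift $[x^p,y^p,f]$ of $\bP^2$ sends $X$ into the line $z=0$, which lies in $X$. So $X$ has a Frobenius lift. But $X_\bQ$ contains a smooth plane curve of degree $p-1$, and so $h^{1,0}\neq0$. Passing to the stable part in theorem~\ref{thm:B} is therefore necessary.

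\subsection{}\label{ex:neron}\emph{A bad prime.}
Let $X$ be the identity component of the N\'eron model of an elliptic curve over $\bQ$ with split multiplicative reduction at $p$. Its special fiber is $\Gm$, so multiplication by $p$ is a Frobenius lift. Thus for non-proper schemes, even smooth ones, some primes must be excluded.

\section{The special fiber}\label{sec:special}

In this section and the next, $X$ is a proper flat $\bZ_p$-scheme with a Frobenius lift $\psi$, and $\mathfrak X$ is its $p$-adic completion. Observe that $\psi$ preserves every open subset of $\mathfrak X$. Here we prove theorem~\ref{thm:B}(a).

\begin{proposition}\label{pro:tilt}
For every $s\geq1$, there is an isomorphism
$$
H^n(X_{\bar\bQ_p},\bZ/s\bZ)^\stab\cong H^n(X_{\bar\bF_p},\bZ/s\bZ)
$$
which commutes with $\psi^*$ and with $G_{\bQ_p}$. In particular, the left side is unramified and $\Phi_p$ acts on it as $\psi^*$.
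\end{proposition}

\begin{proof}
Let $C$ be the completion of $\bar\bQ_p$, and let $C^\flat$ be its tilt. For an affine open $\Spf A\subset\mathfrak X$, let $\tilde A$ be the $p$-adic completion of $\varinjlim_\psi A$. It is $p$-torsion free, and $\tilde A/p$ is the perfection $B$ of $A/p$. So $\tilde A\,\hat\otimes\,\sO_C$ is flat over $\sO_C$, and its reduction modulo $p$ is
$$
B\otimes_{\bF_p}\sO_C/p=B\otimes_{\bF_p}\sO_{C^\flat}/p^\flat.
$$
By~\cite{Sch12}, 5.2, it is perfectoid with tilt $B\,\hat\otimes\,\sO_{C^\flat}$.

Since $X$ is proper, the generic fibers of the formal schemes attached to $X_{\sO_C}$ and $X_{\sO_{C^\flat}}$ are the adic spaces $X_C^{\mathrm{ad}}$ and $X_{C^\flat}^{\mathrm{ad}}$. So gluing gives a perfectoid space $\tilde X$ with
$$
\tilde X\sim\varprojlim_\psi X_C^{\mathrm{ad}}
\qquad\text{and}\qquad
\tilde X^\flat\sim\varprojlim_\psi X_{C^\flat}^{\mathrm{ad}}.
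$$
Tilting preserves the \'etale site, and the cohomology of such a limit is the colimit of the cohomology groups (\cite{Sch12}, 7.12 and 7.18). For a proper scheme and any torsion coefficients, \'etale cohomology is unchanged by analytification (\cite{HuberR}, 3.7.2) and by extension of algebraically closed fields. Therefore
$$
\varinjlim_{\psi^*}H^n(X_{\bar\bQ_p},\bZ/s\bZ)\cong\varinjlim_{\psi^*}H^n(X_{\bar\bF_p},\bZ/s\bZ),
$$
and every step commutes with $\psi$ and $G_{\bQ_p}$. The left side is the stable part. On the right, $\psi$ is the Frobenius endomorphism. It acts as $\Phi_p$, and hence invertibly.
\end{proof}

A \emph{Weil number} will mean an algebraic integer all of whose conjugates have absolute value $p^{m/2}$, for a single integer $m$.

\begin{corollary}\label{cor:ladic}
The nonzero eigenvalues of $\psi^*$ on $H^n(X_{\bar\bQ_p},\bQ_\ell)$ are Weil numbers. For $\ell\neq p$, proposition~\ref{pro:tilt} holds with coefficients $\bQ_\ell$.
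\end{corollary}

\begin{proof}
Take the limit over $s=\ell^k$. This identifies $H^n(X_{\bar\bF_p},\bQ_\ell)$ with the summand of $H^n(X_{\bar\bQ_p},\bQ_\ell)$ on which the eigenvalues of $\psi^*$ are $\ell$-adic units.

By comparison with singular cohomology, the characteristic polynomial of $\psi^*$ lies in $\bZ[T]$ and is independent of $\ell$. For large $\ell$, all its nonzero roots are $\ell$-adic units. So they are Frobenius eigenvalues on the special fiber, and hence are Weil numbers (\cite{WeilII}, 3.3.4). But a Weil number is a unit at every $\ell\neq p$. So the summand above is always the whole stable part.
\end{proof}

\section{$p$-adic \'etale cohomology}\label{sec:padic}

With coefficients $\bQ_p$, the argument above sees only the eigenvalues that are $p$-adic units. To reach the others we use derived de Rham cohomology. Put $K=\bQ_p$ and $V=H^n(X_{\bar K},\bQ_p)$. By~\ref{lem:slopes}, theorem~\ref{thm:B}(b) follows from the next result.

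\begin{theorem}\label{thm:cris}
The representation $V^\stab$ is crystalline, and $\psi^*$ induces $\varphi$ on $D_\cris(V^\stab)$.
\end{theorem}

\subsection{}\label{sub:dr}\emph{Two de Rham complexes.}
Choose a proper hypercover $Y_\bullet\to X_K$ by smooth projective $K$-schemes, and put $H^n_\dR=H^n(Y_\bullet,\Omega^\bullet)$. This space, with its Hodge and weight filtrations, is independent of the choice and functorial in $X$~\cite{HodgeIII}. The de Rham comparison theorem (\cite{Sch13}, 8.4), applied to each $Y_j$, gives a functorial identification $H^n_\dR=D_\dR(V)$ which respects both filtrations.

For a $\bZ_p$-algebra $A$, let $\dR_A$ denote the $p$-completed derived de Rham complex. It is the derived $p$-completion of the total complex of $\Omega^\bullet_{P_\bullet/\bZ_p}$, where $P_\bullet\to A$ is any simplicial resolution by polynomial algebras. Its Hodge filtration $\Fil^k$ is given by the forms of degree at least $k$. For a polynomial algebra $P$, the complex $\dR_P$ is functorially the crystalline cohomology of $P/p$. So $\dR_A$ has a natural Frobenius endomorphism $\varphi$. (See~\cite{Bh2}.) Let $\dR_X$ and $\Fil^k\dR_X$ denote the resulting complexes of global sections on $\mathfrak X$. They are derived $p$-complete.

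The complex $\dR_X$ can be very large when $X$ is singular. But $\dR_X/\Fil^k$ is built from finitely many exterior powers of the cotangent complex, which are bounded above with coherent cohomology. Since $X$ is proper, $\dR_X/\Fil^k$ has finitely generated cohomology groups. After inverting $p$, it is the derived de Rham cohomology of $X_K$ over $K$ modulo $\Fil^k$. So for $k\geq n+2$, pulling back to $Y_\bullet$ gives a map
$$
\rho_k\colon H^n(\dR_X/\Fil^k)[1/p]\longrightarrow H^n(Y_\bullet,\Omega^{<k})=H^n_\dR .
$$
These maps commute with $\psi^*$, and they all induce the same map
$$
\rho\colon H^n(\dR_X)[1/p]\longrightarrow H^n_\dR.
$$

Each $\rho_k$ is surjective. Indeed, by a theorem of Bhatt (\cite{Bh1}, 4.27), the Hodge-completed derived de Rham cohomology of any $K$-scheme of finite type is its algebraic de Rham cohomology in Hartshorne's sense. This maps isomorphically to $H^n_\dR$ by cohomological descent, and the isomorphism factors through $\rho_k$.

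\begin{lemma}\label{lem:contract}
We have $\psi^*=\varphi$ on $H^*(\dR_X)$. If $Q\in\bZ_p[T]$ satisfies $v(Q(0))<k$, then $Q(\psi^*)$ is invertible on $H^*(\Fil^k\dR_X)[1/p]$.
\end{lemma}

\begin{proof}
Let $\Spf A\subset\mathfrak X$ be an affine open. Since $A$ is $p$-torsion free, it is a $\delta$-ring, with $\psi^*f=f^p+p\delta(f)$. Take $P_\bullet\to A$ to be the canonical resolution by free $\delta$-rings over $\bZ_p$. It is functorial in $A$, and its terms are polynomial algebras (\cite{BS}, 2.11).

On each term, the Frobenius lift computes the crystalline Frobenius. This gives the first statement. We also have
$$
\psi^*(df)=p\big(f^{p-1}df+d\delta(f)\big),
$$
and so $\psi^*$ is uniquely divisible by $p^k$ on the torsion-free complexes $\Omega^{\geq k}_{P_j}$. Totalizing, completing and taking global sections, we get an endomorphism $\theta$ of $\Fil^k\dR_X$ with $\psi^*=p^k\theta$. Therefore $Q(\psi^*)=Q(0)(1+pu)$ for some endomorphism $u$ of this complex. The map $1+pu$ is an isomorphism modulo $p$, and hence is an isomorphism by $p$-completeness.
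\end{proof}

\begin{proposition}\label{pro:surj}
The image of $\rho$ contains $(H^n_\dR)^\stab$.
\end{proposition}

\begin{proof}
Let $Q\in\bZ_p[T]$ be a nonzero multiple of the characteristic polynomial of $\psi^*$ on $(H^n_\dR)^\stab$. Then $Q(0)\neq0$. Choose $k\geq n+2$ with $k>v(Q(0))$. Let $N$ be the subspace of $H^n(\dR_X/\Fil^k)[1/p]$ on which $Q(\psi^*)$ is nilpotent. Since $\rho_k$ is a surjection of finite-dimensional spaces, we have $\rho_k(N)=(H^n_\dR)^\stab$. By~\ref{lem:contract}, the boundary map to $H^{n+1}(\Fil^k\dR_X)[1/p]$ vanishes on $N$. So $N$ lies in the image of $H^n(\dR_X)[1/p]$.
\end{proof}

\begin{proposition}\label{pro:period}
The image of $\rho$ lies in $D_\cris(V)\subset D_\dR(V)$, and $\rho$ commutes with $\varphi$.
\end{proposition}

\begin{proof}
Let $\Spa(S,S^+)$ be an affinoid perfectoid object of the pro-\'etale site of some $Y_{j,C}$, small enough to map to the generic fiber of an affine open $\Spf A\subset\mathfrak X$. The map $A\to S^+$ induces a filtered map $\dR_A\to\dR_{S^+}$ which commutes with $\varphi$. The target is the period ring $\mathbb A_\cris(S,S^+)$ (\cite{GL}, 3.4). These maps glue to a Galois-invariant map
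$$
\dR_X\longrightarrow R\Gamma(Y_{\bullet,C},\mathbb A_\cris).
$$
By the primitive comparison theorem (\cite{Sch13}, 5.1, in the form \cite{BMS}, 5.7), the target becomes $R\Gamma(Y_{\bullet,C},\bZ_p)\otimes B_\cris$ after inverting Fontaine's element $t$. So we obtain a map $\gamma\colon H^n(\dR_X)\to D_\cris(V)$ which commutes with $\varphi$.

It remains to see that $\gamma=\rho$. Guo and Li (\cite{GL}, 1.1 and 1.2) identify $\mathbb B_\dR^+$ with the Hodge-completed analytic derived de Rham complex of the pro-\'etale site over $K$. They also identify Scholze's Poincar\'e sequence with the Gauss--Manin sequence of the pro-\'etale site over $Y_j$ over $K$. Thus the de Rham comparison map is the map $\Omega^\bullet_{Y_j}\to\mathbb B_\dR^+$ given by functoriality of derived de Rham complexes. By the same functoriality, the composite
$$
\dR_X\to R\Gamma(Y_{\bullet,C},\mathbb A_\cris)\to R\Gamma(Y_{\bullet,C},\mathbb B^+_\dR/\Fil^k)
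$$
is pull-back to $R\Gamma(Y_\bullet,\Omega^{<k})$ followed by the comparison map. So $\gamma$ and $\rho$, viewed as maps to $V\otimes B_\dR^+$, agree modulo $\Fil^k$ for every $k$. Hence they are equal.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:cris}]
By~\ref{pro:surj} and~\ref{pro:period}, the space $D_\dR(V^\stab)$ lies in $D_\cris(V)$. So $V^\stab$ is crystalline. By~\ref{lem:contract} and~\ref{pro:period}, we have $\varphi=\psi^*$ on the image of $\rho$.
\end{proof}

\section{Good primes}\label{sec:good}

When $X$ is not proper, $\psi$ need not be finite, and it need not extend to a compactification or lift to a resolution. So we let it act on the motive of $X$ instead.

\subsection{}\label{def:good}\emph{Definition.}
The \emph{good} $\bZ_{(p)}$-schemes form the smallest class of separated schemes of finite type with the following two properties.
\begin{enumerate}
\item It contains the empty scheme, and the complement of every relative strict normal crossings divisor in a smooth projective $\bZ_{(p)}$-scheme.
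\item Let $Z\subset X$ be a closed subscheme, and let $X'\to X$ be a proper map which is an isomorphism over $X\smallsetminus Z$. If the class contains $X'$, $Z$ and $Z\times_XX'$, then it contains $X$.
\end{enumerate}
If $X$ is separated and of finite type over $\bZ$, we say that $p$ is \emph{good for $X$} when $X_{\bZ_{(p)}}$ is good.

All but finitely many primes are good for $X$. Indeed, taking $X'=\emptyset$ in (b), we may assume that $X$ is reduced. By Chow's lemma and Hironaka's theorem, $X_\bQ$ has a proper birational modification which is the complement of a strict normal crossings divisor in a smooth projective scheme. Now spread this out and use induction on $\dim X_\bQ$.

\begin{proposition}\label{pro:goodl}
Suppose that $p$ is good for $X$ and that $\psi$ is a Frobenius lift on $X_{\bZ_p}$. Then for $\ell\neq p$, the representation $H^n(X_{\bar\bQ_p},\bQ_\ell)$ is unramified, and $\Phi_p$ acts on it as $\psi^*$.
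\end{proposition}

\begin{proof}
Consider the restriction maps from the cohomology of $X$ over the strict henselization of $\bZ_p$ to that of its two geometric fibers. They are isomorphisms. In case (a) this follows from relative purity and smooth and proper base change. It propagates through (b) by the Mayer--Vietoris sequence. The maps commute with $\psi^*$ and with $G_{\bQ_p}$, and on the special fiber $\psi^*=\Phi_p$.
\end{proof}

\subsection{}\label{sub:weight}\emph{Weight complexes.}
Let $S$ be one of $\bZ_{(p)}$, $\bQ$, $\bF_p$. Every $S$-scheme $X$ of finite type has a motive $M(X)$ in the category of $h$-motives over $S$ with rational coefficients~\cite{CD}. It is covariant in $X$ and compatible with base change. Let $\sT(S)$ be the thick subcategory generated by the motives of smooth projective $S$-schemes. By the Gysin and Mayer--Vietoris triangles, $\sT(\bZ_{(p)})$ contains the motive of every good scheme, and $\sT(\bQ)$ contains that of every separated $\bQ$-scheme of finite type.

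If $Y$ and $Y'$ are smooth and projective, then $\Hom(M(Y),M(Y')[m])$ is a summand of $K_{-m}(Y\times_SY')\otimes\bQ$ (\cite{CD}, 14.2.14 and 16.1.2, with duality). This vanishes for $m>0$. So Bondarko's theory of weight structures applies (\cite{Bon}, 4.3.2, 5.2.2, 3.2.2 and 2.4.2), which extends the construction of Gillet--Soul\'e~\cite{GS}. It gives the following.
\begin{enumerate}
\item Every object of $\sT(S)$ has a \emph{weight complex} $C_\bullet$, a bounded complex of Chow motives over $S$. Every endomorphism of the object lifts to a chain map of $C_\bullet$. Base change preserves weight complexes and lifts.
\item If $G$ is a contravariant additive functor from Chow motives to vector spaces, any two lifts induce the same map on the cohomology of $G(C_\bullet)$.
\item For $M(X)$ over $\bQ$, the weight spectral sequence gives functorial isomorphisms
$$
H^a\big(H^w(C_\bullet)\big)\cong\gr^W_wH^{a+w}(X)
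$$
in the Hodge, de Rham and $\ell$-adic realizations of~\cite{HuberA}, compatibly with the comparison isomorphisms between them.
\end{enumerate}

\begin{proposition}\label{pro:goodp}
Suppose that $p$ is good for $X$ and that $\psi$ is a Frobenius lift on $X_{\bZ_{(p)}}$. Then $\gr^W_wH^n(X_{\bar\bQ_p},\bQ_p)$ is crystalline. Its filtered module is $\gr^W_wH^n_\dR(X_\bQ)\otimes\bQ_p$, and on this module $\varphi=\psi^*$. The eigenvalues of $\psi^*$ are Weil numbers.
\end{proposition}

\begin{proof}
Let $C_\bullet$ be a weight complex of $M(X_{\bZ_{(p)}})$, and let $u$ be a lift of $\psi$ to it. The crystalline comparison theorem~\cite{Fal} is compatible with correspondences, so it applies to the complex $H^w(C_\bullet)$. It shows that our representation is crystalline with the stated filtered module. As a $\varphi$-module, this is the cohomology in degree $n-w$ of $H^w_\cris(C_{\bullet,\bF_p})$.

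The Frobenius endomorphisms of $\bF_p$-schemes commute with all morphisms and finite correspondences. So they induce a natural endomorphism of the identity functor of $\sT(\bF_p)$, compatible with shifts. Its value on $M(X_{\bF_p})$ is the reduction of $\psi$. By naturality, the termwise Frobenius of $C_{\bullet,\bF_p}$ is a lift of this value. The reduction of $u$ is another lift. By~\ref{sub:weight}(b), they induce the same map on cohomology, which is to say that $\varphi=\psi^*$.

Finally, the eigenvalues occur in the crystalline cohomology of smooth projective $\bF_p$-schemes, and so they are Weil numbers (\cite{KM}, theorem 1).
\end{proof}

\section{One prime}\label{sec:one}

We now prove theorems~\ref{thm:A} and~\ref{thm:B}(c) together. Let $X$ be a $\bZ_{(p)}$-scheme with a Frobenius lift $\psi$, and assume that $X$ is either proper and flat, or good. Put $V^n=H^n(X^\an,\bQ)^\stab$. Under the hypotheses of theorem~\ref{thm:A}, this is all of $H^n(X^\an,\bQ)$, by~\ref{pro:normal} and~\ref{pro:goodl}. Let $V^n_\dR$ be the corresponding summand of the de Rham cohomology of $X_\bQ$. It is a $\bQ$-vector space with Hodge and weight filtrations.

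\subsection{}\emph{Proof of (a) and (b).}
Let $P_{i,j}\in\bQ[T]$ be the characteristic polynomial of $\psi^*$ on $\gr_F^i\gr^W_{i+j}V^n_\dR$. By~\ref{thm:cris} or~\ref{pro:goodp}, lemma~\ref{lem:slopes} applies to $\gr^W_{i+j}V^n\otimes\bQ_p$. So every root of $P_{i,j}$ in $\bar\bQ_p$ has valuation $i$.

On the other hand, $P_{i,j}$ is the characteristic polynomial of $\psi^*$ on the Hodge component of type $(i,j)$ of $\gr^W_{i+j}V^n\otimes\bC$. Complex conjugation commutes with $\psi^*$ and exchanges the components of types $(i,j)$ and $(j,i)$. Hence
$$
P_{j,i}=\overline{P_{i,j}}=P_{i,j}.
$$
If $i\neq j$, this polynomial can have no roots. So $\gr^W_wV^n$ vanishes for odd $w$ and has type $(i,i)$ for $w=2i$.

Let $\alpha$ be a root of $P_{i,i}$. It is a Weil number, by~\ref{cor:ladic} or~\ref{pro:goodp}, so $\alpha\bar\alpha=p^m$ for some $m$. All its conjugates in $\bar\bQ_p$ have valuation $i$. Therefore $m=2i$, and $\alpha/p^i$ is an algebraic integer all of whose conjugates have absolute value $1$. By Kronecker's theorem it is a root of unity.

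In particular, the polynomials $P_{i,i}$ are pairwise coprime. Let $H^n_i\subset V^n$ be the kernel of $P_{i,i}(\psi^*)$. Then $V^n=\bigoplus_iH^n_i$, and the projections are polynomials in $\psi^*$. So they respect the mixed Hodge structure and the action of $G_\bQ$, and $H^n_i\cong\gr^W_{2i}V^n$. This proves (a). Part (b) follows from~\ref{cor:ladic} or~\ref{pro:goodl} when $\ell\neq p$, and from~\ref{lem:slopes} when $\ell=p$. \qed

\subsection{}\label{pf:c}\emph{Proof of (c).}
Let $C_\bullet$ be a weight complex of $M(X_\bQ)$, and let $u$ be a lift of $\psi$. Choose $e\in\bQ[T]$ such that $e(u)$ is the projection onto the stable part of $H^{2i}(C_a)$ for every $a$. By~\ref{sub:weight}(c), for every $\ell$ we have
$$
E_\ell:=\sum_n(-1)^nH^n_i\otimes\bQ_\ell=\sum_a(-1)^ae(u)H^{2i}(C_a,\bQ_\ell)
$$
in the Grothendieck group of representations of $G_\bQ$. The point is that the terms on the right are cut out by algebraic correspondences.

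Let $r$ be a prime at which the varieties underlying $C_\bullet$ have good reduction. By Katz--Messing (\cite{KM}, theorem 2), the trace of an algebraic correspondence on a cohomology group of a smooth projective variety over $\bF_r$ is rational. It is the same in crystalline cohomology and in $\ell$-adic cohomology for all $\ell\neq r$. Apply this to $e(u)$ composed with the powers of Frobenius. Let $m(\beta)\in\bZ$ be the net multiplicity of $\beta$ as an eigenvalue of $\Phi_r$ on $E_\ell$. Then $m$ is independent of $\ell\neq r$ and invariant under Galois conjugation. It is supported on algebraic integers of absolute value $r^i$. Further, $m(\beta)$ is the net multiplicity of $\beta$ as an eigenvalue of $\varphi$ on $D_\cris(E_r)$.

Now each $H^n_i\otimes\bQ_r$ is crystalline at $r$, and by (a) its only Hodge jump is $i$. So all the eigenvalues of $\varphi$ on its filtered module have $r$-adic valuation $i$. If $m(\beta)\neq0$, this applies to every conjugate of $\beta$, and so $\beta/r^i$ is a root of unity.

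Let $\chi_{i,\ell}$ be the character of $E_\ell(i)$. We have shown that $\chi_{i,\ell}(\Phi_r)$ is a rational integer, independent of $\ell\neq r$, whose absolute value is at most $\sum_n\dim H^n_i$. By Chebotarev's theorem and continuity, $\chi_{i,\ell}$ takes only finitely many values, all in $\bZ$. So it is locally constant and independent of $\ell$, and it factors through a finite quotient of $G_\bQ$. It is therefore a linear combination of Artin characters. Since distinct irreducible characters over $\bar\bQ_\ell$ are linearly independent, every irreducible representation with nonzero net multiplicity in $E_\ell(i)$ is Artin. \qed

\subsection{}\emph{Proof of (d).}
The group $H^n$ of a compact rational homology manifold is pure of weight $n$ (\cite{HodgeIII}, 8.2.4). So $H^n_i=0$ for $n\neq2i$, and the sum in (c) has only one term. Thus the semisimplification of $A^{2i}_{i,\ell}$ is Artin, and an open subgroup of $G_\bQ$ acts unipotently. The representation is de Rham at $\ell$, so this subgroup acts trivially, by~\ref{lem:unip}. \qed

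\begin{proof}[Proof of corollary~\ref{cor:count}]
Fix $\ell$. For all but finitely many $r$, the scheme $X_{\bF_r}$ is proper and its $\ell$-adic cohomology is that of the generic fiber. Now apply the Lefschetz trace formula and (c).
\end{proof}

\subsection{}\label{rem:gap}\emph{Remarks.}
Suppose $X$ is smooth and proper over $\bZ[1/M]$. Then $A^{2i}_{i,\ell}$ is unramified outside $M\ell$, and its kernel is determined by $\chi_i$. Using two values of $\ell$, we see that the field it cuts out is unramified outside $M$, as claimed in the introduction.

In general, the only obstacle to deducing from (c) that each $A^n_{i,\ell}$ is Artin is cancellation between even and odd $n$. The proof of (d) works whenever $H^n_i\neq0$ only for $n$ of one parity. Also, $H^n_i$ is a subquotient of type $(i,i)$ of the polarizable Hodge structure $H^{2i}(C_{n-2i})$, so it is spanned by images of Hodge classes. If these are algebraic, then $A^n_{i,\ell}$ is Artin. This holds for $i\leq1$, and for all $i$ under the Hodge conjecture.

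\section{Many primes}\label{sec:many}

\begin{proof}[Proof of theorem~\ref{thm:C}]
Put $V=H^n(X_{\bar\bQ},\bQ_\ell)$, and let $\Gamma$ be the image of $G_\bQ$ in $\mathrm{GL}(V)$. Let $\Delta\subset\Gamma$ be a closed normal subgroup. By Chebotarev's theorem, applied to the finite quotients of $\Gamma/\Delta$, the primes $p$ with $\Phi_p\in\Delta$ have upper density at most $1/[\Gamma:\Delta]$.

Let $p\neq\ell$ be a good prime at which $X$ has a Frobenius lift $\psi$. Then $\Phi_p=\psi^*$ on $V$, by~\ref{pro:goodl}. If $\psi$ is defined over $\bZ_{(p)}$, then $\Phi_p$ is central in $\Gamma$. So if $\delta>0$, the center of $\Gamma$ has index at most $1/\delta$. If $\delta>1/4$, the index is at most $3$. Then $\Gamma$ is cyclic modulo its center, and hence abelian.

If $\psi$ is only defined over $\bZ_p$, its generic fiber is still defined over a finitely generated subfield $L\subset\bQ_p$. The image of $G_L$ in $G_\bQ$ is open, so $\Phi_p$ centralizes an open subgroup of $\Gamma$. Hence it centralizes the identity component $G^\circ$ of the Zariski closure of $\Gamma$. Take $\Delta$ to be the centralizer of $G^\circ$ in $\Gamma$. If $\delta'>1/2$, then $\Delta=\Gamma$, and so $\Gamma\cap G^\circ$ is central.

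Thus under either hypothesis of (a), the center of $\Gamma$ is open. After a finite extension of $\bQ_\ell$, decompose $V$ into generalized eigenspaces $V_\theta$ for the characters $\theta$ of the center. Each is stable under $G_\bQ$. Its determinant is a Hodge--Tate character of $G_\bQ$. So it is a character of finite order times $\kappa_\ell^{-m}$, where $\kappa_\ell$ is the $\ell$-adic cyclotomic character and $m\in\bZ$. Hence $\theta=\kappa_\ell^{-i}$ on an open subgroup, where $i=m/\dim V_\theta$. Since $V_\theta$ is Hodge--Tate, $i$ is an integer. An open subgroup then acts unipotently on $V_\theta(i)$, and hence trivially, by~\ref{lem:unip}.

So $V$ is the sum of the subspaces on which a fixed open normal subgroup acts by $\kappa_\ell^{-i}$, and these are defined over $\bQ_\ell$. This proves (a) and (b). The constants are optimal by~\ref{ex:fields} and~\ref{ex:cm}.
\end{proof}

\section{Finite coefficients}\label{sec:finite}

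In this section we prove theorem~\ref{thm:D}. The first half depends on having~\ref{pro:tilt} at every prime, including the primes of bad reduction and the divisors of $s$.

\subsection{}\emph{The action of $\hat\bZ$.}
Put $H=H^n(X_{\bar\bQ},\bZ/s\bZ)$. Uniqueness holds because the positive integers are dense in $\hat\bZ$.

For all $p$ outside a finite set $S$, the groups $H$ and $H^n(X_{\bar\bF_p},\bZ/s\bZ)$ have the same order. So by~\ref{pro:tilt}, for such $p$ the module $H$ is unramified and $\Phi_p=\psi_p^*$ on all of it. As in~\cite{Borger}, 6.1, the action of $G_\bQ$ is then abelian, and so it factors through $\kappa$. For $u=\kappa(g)$, let $[u]\in\End(H)$ be the action of $g^{-1}$.

Now let $p$ be any prime. The inertia group at $p$ has image $\bZ_p^\times\subset\hat\bZ^\times$. Let $p'\in\hat\bZ^\times$ have component $1$ at $p$ and component $p$ elsewhere. Then $[p']$ is the action of a geometric Frobenius element at $p$. Put $\pi_p=\psi_p^*[p']^{-1}$.

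By~\ref{pro:tilt}, both $\bZ_p^\times$ and $\pi_p$ act trivially on the stable part of $H$ for $\psi_p^*$. On the complementary summand, $\pi_p$ is nilpotent. So for large $k$ and all $u\in\bZ_p^\times$, the operator $\pi_p^k[u]$ is the projection $e_p$ onto the stable part. Therefore
$$
p^ku\mapsto\pi_p^k[u],\qquad 0\mapsto e_p
$$
is a continuous action of the multiplicative monoid $\bZ_p$. It is trivial for $p\notin S$. The actions for different primes commute, because the $\psi_p$ commute with each other and with $G_\bQ$. Their product is a continuous action of $\hat\bZ=\prod_p\bZ_p$. It sends a unit $u$ to $[u]$ and a prime $p$ to $\pi_p[p']=\psi_p^*$. \qed

\subsection{}\emph{Finite $\Lambda$-schemes.}
We recall a construction from~\cite{BdS}, in functorial form. Fix $N\geq1$. The multiplicative monoid $\bZ/N\bZ$ acts on $\bZ[t]/(t^N-1)$ by the $\Lambda$-ring maps $t\mapsto t^a$. For a finite set $T$ with an action of this monoid, let $A(T)$ be the ring of equivariant maps $T\to\bZ[t]/(t^N-1)$. It is a limit of $\Lambda$-rings, and hence is a $\Lambda$-ring. It is finite and flat over $\bZ$.

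Evaluation at a primitive $N$-th root of unity identifies $A(T)\otimes\bar\bQ$ with $\Map(T,\bar\bQ)$. So the set of geometric points of $\Spec A(T)$ over $\bar\bQ$ is $T$. On this set, $\psi_m$ acts as $m$, and $g\in G_\bQ$ acts as $\kappa(g)$.

\subsection{}\emph{Realization.}
Let $M$ be a finite $\bZ/s\bZ$-module with a continuous action of $\hat\bZ$. The action factors through some $\bZ/N\bZ$. Give $L=\Hom(M,\bZ/s\bZ)$ the transposed action. We will build the $2$-skeleton of the classifying space of $L$, with projective spaces in place of simplices.

The face maps $d_j\colon L^k\to L^{k-1}$ of the nerve of $L$ are equivariant. Let $B$ be the graded ring of triples
$$
(f_0,f_1,f_2)\in\prod_{k=0}^2A(L^k)[x_0,\dots,x_k]
$$
such that $f_k|_{x_j=0}=d_j^*f_{k-1}$ for $k=1,2$ and all $j$, where the remaining variables are renumbered in order. Let $\psi_p$ act on the coefficients as above and on the variables by $x_j\mapsto x_j^p$. Then $B$ is a limit of $\Lambda$-rings, and so it is a torsion-free $\Lambda$-ring. It is finite over the subring generated by the elementary symmetric polynomials $\sigma_1,\sigma_2,\sigma_3$, and the $\psi_p(\sigma_k)$ have no common projective zero. Therefore $X=\Proj B$ is a proper flat $\Lambda$-scheme.

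The scheme $X_{\bar\bQ}$ is obtained by gluing the spaces $L^k\times\bP^k$ along their coordinate hyperplanes. The closed subsets $\{\sigma_2=\sigma_3=0\}\subset\{\sigma_3=0\}\subset X_{\bar\bQ}$ filter it, with strata $L^k\times\Gm^k$ for $k=0,1,2$. The group $H^j_c(\Gm^k,\bZ/s\bZ)$ vanishes for $j<k$. For $j=k$ it is $\bZ/s\bZ$, with trivial action of $G_\bQ$ and of the power maps. So the spectral sequence of the filtration identifies $H^1(X_{\bar\bQ},\bZ/s\bZ)$, equivariantly, with the middle cohomology of the cochain complex
$$
\bZ/s\bZ\longrightarrow\Map(L,\bZ/s\bZ)\longrightarrow\Map(L^2,\bZ/s\bZ)
$$
of the nerve. This is $\Hom(L,\bZ/s\bZ)=M$, with its original action. \qed

\subsection{}\emph{Remark.}
For $N>1$, any linear action of $(\bZ/N\bZ)^\times$ extends to the monoid $\bZ/N\bZ$ if we let the non-units act as zero. So every finite Galois module with abelian action occurs in the cohomology of a proper $\Lambda$-scheme. In particular, \cite{Borger}, 6.1, is optimal as a statement about Galois modules alone.

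\end{document}
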